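\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\partial\bar\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\euc}{g_{\mathrm{euc}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\BK}{BK}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\title[Negative Ricci curvature and K\"ahler--Einstein metrics]
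{Negative Ricci curvature without complete K\"ahler--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every complex dimension $n\ge 3$ we construct a complete K\"ahler manifold
with Ricci curvature at most $-1$ that carries no complete K\"ahler--Einstein
metric. This gives a negative answer to a question usually attributed to Yau.
The manifold is a bounded domain that is not pseudoconvex, and the bisectional
curvature can be kept below any given positive number. In contrast, we prove that
a domain in $\CC^2$ with a complete K\"ahler metric of nonpositive Ricci curvature
is pseudoconvex. Thus the lower Ricci bound in the Mok--Yau characterization of
domains of holomorphy can be dropped in dimension two and in no higher dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{intro}

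Let $(M,g)$ be a complete K\"ahler manifold of complex dimension $n$ with
\begin{equation}\label{negative}
\Ric(g)\le -g .
\end{equation}
A long-standing question, usually attributed to Yau, asks whether $M$ must then
carry a complete K\"ahler--Einstein metric. Its parabolic counterpart asks whether
the K\"ahler--Ricci flow
\begin{equation}\label{KRF}
\frac{\p}{\p t}\,g(t)=-\Ric(g(t)),\qquad g(0)=g,
\end{equation}
has a complete solution for all time. We show that both answers are negative.
Write $\BB^k$ for the unit ball in $\CC^k$, and $\DD=\BB^1$.

\begin{theo}\label{main}
Let $n\ge 3$ and $M=(\BB^{n-1}\setminus\{0\})\times\DD$. For every integer
$a\ge 0$ there is a complete K\"ahler metric $g_a$ on $M$ with
\[
\Ric(g_a)\le -g_a .
\]
For $a\ge1$ its bisectional curvature is at most $2/a$. However, $M$ carries no
complete K\"ahler--Einstein metric. Moreover, if $T>a$, then there is no smooth
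K\"ahler--Ricci flow of complete metrics on $M\times[0,T]$ that starts at $g_a$.
\end{theo}

\begin{rem}
The bound $2/a$ cannot be replaced by $0$. By Griffiths \cite{Gri} and Shiffman
\cite{Shif}, a domain with a complete Hermitian metric of nonpositive holomorphic
sectional curvature is pseudoconvex, and $M$ is not. The case $a=0$ gives a
complete metric satisfying \eqref{negative} from which no complete K\"ahler--Ricci
flow starts, even for a short time.
\end{rem}

Our second result shows how much convexity an upper Ricci bound does force.
In particular, among bounded domains the dimension in Theorem \ref{main} is optimal.

\begin{theo}\label{second}
Let $\Omega\subset\CC^n$, $n\ge2$, be a domain with a complete K\"ahler metric of
nonpositive Ricci curvature, and let $A=\CC^n\setminus\Omega$. If $\rho$ is smooth
and strictly plurisubharmonic near a point $x\in A$, then $\rho|_A$ does not have a
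local maximum at $x$.

For $n=2$ it follows that $\Omega$ is pseudoconvex. If $\Omega\subset\CC^2$ is also
bounded, then it carries a complete K\"ahler--Einstein metric.
\end{theo}

Let us recall what was known. For compact $M$, condition \eqref{negative} yields a
K\"ahler--Einstein metric by Aubin \cite{Aub} and Yau \cite{Yau}. Cheng and Yau
\cite{CY} proved the same for complete manifolds of bounded geometry; see Yin
\cite{Yin} for a recent refinement. For $n=1$ both questions have positive answers,
the parabolic one by Giesen and Topping \cite{GT}. Wu and Yau \cite{WY} obtained a
complete K\"ahler--Einstein metric when the holomorphic sectional curvature lies
between two negative constants. Huang, Lee, Tam and Tong \cite{HLTT} replaced the
lower bound there by an exhaustion function with bounded gradient and complex
Hessian. On the side of obstructions, Mok and Yau \cite{MY} showed that a bounded
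domain with a complete metric satisfying $-Cg\le\Ric(g)\le0$ is pseudoconvex, and
Gao, Yau and Zhou \cite{GYZ} excluded complete K\"ahler--Einstein metrics on
complements of subvarieties of codimension at least two in compact K\"ahler manifolds.
\medskip

What is new in Theorem \ref{main} is the existence of the metrics $g_a$ and the
statement about the flow. That $M$ has no complete K\"ahler--Einstein metric already
follows from \cite{MY}, and we include a short proof. To our knowledge no
counterexample to Yau's question was known. Theorem \ref{second} removes the lower
Ricci bound from the theorem of Mok and Yau in dimension two. We do not settle
Yau's question for general noncompact complex surfaces.
\medskip

Our approach has some resemblance to the work of Marxen and Vertman \cite{MV} on the Ricci de
Turck flow. They observed that the estimates in Shi's construction \cite{Shi} need
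neither completeness nor a lower bound on the injectivity radius. A zero-order bound
for Dirichlet problems that is uniform in the domain, together with cutoff functions
on relatively compact balls, is enough. As a result a metric can be deformed within a
factor $1\pm\delta$, no matter how close the singular strata come. For Theorem \ref{main} we begin with an incomplete
metric in which the discs $\{z\}\times\DD$ shrink to zero size as $z\to0$. We push
their rims to infinity by an explicit deformation, with estimates that do not involve
the size of the discs. For Theorem \ref{second} we work on an incomplete piece of
$\Omega$ where only the volume form is controlled, and we combine a uniform zero-order
bound for a Dirichlet problem with distance cutoffs and an exhaustion.

Several other ideas are borrowed. Weighting the fibres in order to lower the Ricci
curvature of the base goes back to Calabi \cite{Cal}. Complete K\"ahler metrics with
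bounded potential, and on complements of analytic sets, go back to Grauert \cite{Gra}.
The use of an auxiliary Monge--Amp\`ere equation to obtain Sobolev type inequalities
from a bound on the volume form is taken from Guo, Phong, Song and Sturm \cite{GPSS}.
\medskip

In \S\ref{review} we state the results that we quote and locate the point where Mok
and Yau need a lower Ricci bound. In \S\ref{ricci-section} we define $g_a$ and estimate
its Ricci curvature, and in \S\ref{bisectional-section} its bisectional curvature.
\S\ref{flow-section} contains the estimates along the flow, and \S\ref{boundary-section}
those near a boundary point of a domain. Both theorems are proved in \S\ref{main-section}.
\medskip

\textit{Notation:} For a real function $f$ we write $\dd f$ for the Hermitian form
$(f_{i\bar j})$ and $\p f\otimes\bar\p f$ for $(f_if_{\bar j})$. On a domain in $\CC^n$,
$\det g$ is taken in the standard coordinates, $\euc$ is the Euclidean metric and $dx$
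is Lebesgue measure. We set
\begin{gather*}
\Rm_{i\bar jk\bar l}=-\p_i\p_{\bar j}g_{k\bar l}
+g^{\alpha\bar\beta}\,\p_ig_{k\bar\beta}\,\p_{\bar j}g_{\alpha\bar l},\qquad
\Ric(g)=-\dd\log\det g,\\
\scal=g^{i\bar j}\Ric_{i\bar j},\qquad \Delta=g^{i\bar j}\p_i\p_{\bar j},\qquad
dV=\det g\,dx ,
\end{gather*}
and $\Vol$ refers to $dV$. The bound $\BK(g)\le\eta$ on the bisectional curvature means
$\Rm(U,\ov U,W,\ov W)\le\eta|U|^2|W|^2$ for all $(1,0)$-vectors $U,W$. Distances refer to
the underlying Riemannian metric, scaled so that its Laplacian is $\Delta$. Then
$|\nabla f|=|\p f|$, and \eqref{KRF} is the Riemannian Ricci flow. Constants $c(\dots)$
depend only on their arguments and may change from line to line.

\section{Review of the theorem of Mok and Yau}\label{review}

For bounded domains, the existence of a complete K\"ahler--Einstein metric is decided
by the following result.

\begin{theo}[\cite{CY}, \cite{MY}]\label{MokYau}
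Let $\Omega\subset\CC^n$ be a bounded domain. If $\Omega$ is pseudoconvex, then it
carries a complete K\"ahler metric with $\Ric(g)=-g$. Conversely, if $\Omega$ carries a
complete K\"ahler metric with $-Cg\le\Ric(g)\le0$ for some $C>0$, then it is pseudoconvex.
\end{theo}

We use only the first assertion, but the mechanism behind the second explains our
construction. The upper Ricci bound makes $\log\det g$ plurisubharmonic. Hence $\det g$
is bounded on any family of holomorphic discs whose boundaries stay in a compact set.
The lower Ricci bound gives $g\ge c\,\euc$ by the Schwarz lemma. Together these bound $g$
from above on the discs, and by completeness the discs cannot approach $\p\Omega$. Under
\eqref{negative} only the bound on the determinant survives. In our example one
eigenvalue of $g$ tends to zero fast enough for the others to blow up.

We also need the Dirichlet problem for the Monge--Amp\`ere equation. The estimate below
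is due to Cheng and Yau, and a proof is given in \cite{CP}.

\begin{theo}[\cite{CKNS}, \cite{CP}]\label{Dirichlet}
Let $B\subset\CC^n$ be a ball and let $H\in C^\infty(\ov B)$ be positive. Then there is a
strictly plurisubharmonic $\psi\in C^\infty(\ov B)$ with $\det(\psi_{i\bar j})=H$ in $B$
and $\psi=0$ on $\p B$. It satisfies
\[
\sup_B|\psi|\le c(B)\,\|H\|_{L^2(B,dx)}^{1/n}.
\]
\end{theo}

Finally, failure of pseudoconvexity can be detected by quadrics.

\begin{lem}[\cite{Hor}, Theorem 4.1.25]\label{quadric}
If an open set $\Omega\subset\CC^n$ is not pseudoconvex, then there are $x\in\p\Omega$ and
a real quadratic polynomial $Q$ with $Q(x)=0$ and $\p Q(x)\neq0$, such that $\Omega$
contains $\{Q<0\}$ near $x$ and $\dd Q$ is negative on some vector in the kernel of $\p Q(x)$.
\end{lem}

\section{Uniform estimates of $g$ and $\Ric$ on shrinking discs}\label{ricci-section}

Let $k=n-1\ge2$ and $Y=\BB^k\setminus\{0\}$, so that $M=Y\times\DD$ with coordinates
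$(z,w)$. Fix an integer $a\ge0$ and put
\[
s=\log|z|^2<0,\qquad p=a+\frac1{|s|},\qquad N=k+2a,\qquad h=e^{Ns}=|z|^{2N}.
\]
Put also $v=-\log(1-|w|^2)\ge0$. On $Y$ and on $\DD$ we have the K\"ahler metrics
\begin{equation}\label{base}
\begin{split}
\wt g&=\dd\bigl(as-\log|s|\bigr)=p\,\dd s+s^{-2}\,\p s\otimes\bar\p s,\\
\gamma&=\dd v=e^{2v}|dw|^2 .
\end{split}
\end{equation}
The incomplete metric mentioned in the introduction is $\wt g+\dd(h|w|^2)$. We replace
$|w|^2$ by a small bounded function of $v$, namely
\begin{equation}\label{G}
G(v)=\int_0^\ve\bigl(1-e^{-\lambda v}\bigr)\,d\lambda,\qquad 0<\ve\le\frac14 ,
\end{equation}
and define
\begin{equation}\label{metric}
\phi=as-\log|s|+h\,G(v),\qquad g=\dd\phi .
\end{equation}
We compare $g$ with the Hermitian warped product $\wh g=\wt g+hG'(v)\,\gamma$. In the next
lemma it is essential that $\ve$ does not depend on a lower bound for $h$.

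\begin{lem}\label{ricci-lemma}
There are constants $\ve(n),c(n)>0$ such that for all $a\ge0$ and $0<\ve\le\ve(n)$ we have
on all of $M$
\begin{gather}
(1-2\ve)\,\wh g\le g\le(1+2\ve)\,\wh g,\label{equivalence}\\
\Ric(g)\le-\bigl(2-c(n)\ve\bigr)(\wt g+\gamma).\label{ricci-estimate}
\end{gather}
\end{lem}

Before proving the lemma, we deduce the statement that we need.

\begin{cor}\label{ricci-cor}
If $\ve>0$ is small enough, depending only on $n$, then $g$ is a complete K\"ahler metric
on $M$ with $\Ric(g)\le-g$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{ricci-cor}]
Since $G'(v)=\int_0^\ve\lambda e^{-\lambda v}d\lambda$, we have
\begin{equation}\label{G-estimates}
0\le G\le\ve,\qquad 0<G'\le\ve^2,\qquad |G^{(j+1)}|\le\ve^jG'\quad(j\ge1).
\end{equation}
Thus $hG'\le1$, and \eqref{equivalence} gives $0<g\le(1+2\ve)(\wt g+\gamma)$. With
\eqref{ricci-estimate} this yields $\Ric(g)\le-g$ for small $\ve$.

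It remains to show that $\wh g$ is complete. The function $\log|s|:Y\to\mathbb R$ is proper
and $|\p\log|s||_{\wt g}\le1$, so $\wt g$ is complete. For $v\ge1/\ve$ we have
\[
G'(v)\ge\frac1e\int_0^{1/v}\lambda\,d\lambda=\frac1{2ev^2}.
\]
Since $|\p v|_\gamma^2=|w|^2\le1$, it follows that $|\p\log v|^2_{G'\gamma}\le2e$ there.
As $\log v\to\infty$ at $\p\DD$, the metric $G'\gamma$ is complete on $\DD$.

Now take a curve of finite $\wh g$-length in $M$. Its projection to $Y$ has finite
$\wt g$-length. So it stays in a compact subset of $Y$, on which $h$ has a positive lower
bound. Therefore the projection to $\DD$ has finite $G'\gamma$-length and also stays in a
compact set. Hence $\wh g$, and with it $g$, is complete.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ricci-lemma}]
All objects are invariant under unitary transformations of $z$. So we may compute at a
point with $z=(z_1,0,\dots,0)$, where
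\[
\p s=\frac{dz_1}{z_1},\qquad \dd s=e^{-s}\sum_{j=2}^k|dz_j|^2 .
\]
There are three steps.

\step{Step 1: Compute the volume form of $\wh g$.}
By \eqref{base} we have $\det\wt g=e^{-ks}p^{k-1}s^{-2}$. Since $N-k=2a$,
\[
\log\det\wh g=2\bigl(as-\log|s|\bigr)+(k-1)\log p+2v+\log G'.
\]
The function $-\log|s|$ is plurisubharmonic, by \eqref{base} with $a=0$. Hence so is
$\log p=\log(a+e^{-\log|s|})$, which is a convex increasing function of it.

Put $q=G''/G'$. By \eqref{G-estimates},
\begin{equation}\label{q-estimates}
|q|\le\ve,\qquad |q'|\le2\ve^2,\qquad |q''|\le6\ve^3 .
\end{equation}
For any function $f$ of $v$ we have
\begin{equation}\label{fibre-hessian}
\dd f=\bigl(f'+|w|^2f''\bigr)\gamma,\qquad |w|^2=1-e^{-v}.
\end{equation}
In particular $\dd\log G'=(q+|w|^2q')\gamma\ge-2\ve\gamma$. Altogether
\begin{equation}\label{model-ricci}
\dd\log\det\wh g\ge(2-2\ve)(\wt g+\gamma).
\end{equation}

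\step{Step 2: Estimate the eigenvalues of $g$ with respect to $\wh g$.}
Let $b=|w|^2q$, so that $\dd G=G'(1+b)\gamma$. Differentiating \eqref{metric} gives
\begin{align*}
g={}&(p+NhG)\,\dd s+\bigl(s^{-2}+N^2hG\bigr)\,\p s\otimes\bar\p s\\
&+NhG'\bigl(\p s\otimes\bar\p v+\p v\otimes\bar\p s\bigr)+hG'(1+b)\,\gamma .
\end{align*}
With $y=N|s|$ define
\[
f_1=\frac{Nh}{p}=\frac{ye^{-y}}{1+a|s|},\qquad f_2=N^2s^2h=y^2e^{-y}.
\]
Both functions take values in $[0,1]$. The metric $\wh g$ is diagonal at our point, and we
normalize the coordinate frame to be $\wh g$-unitary. In this frame $g$ equals $1+f_1G$
times the identity in the directions $z_2,\dots,z_k$. In the directions $z_1,w$ it is the block
\[
\begin{pmatrix}1+f_2G&\beta\\ \ov\beta&1+b\end{pmatrix},\qquad
|\beta|^2=(NhG')^2\,s^2\,\frac{|w|^2}{hG'}=f_2\,G'\,|w|^2 ,
\]
and all other entries vanish. Each of $f_1G$, $f_2G$, $|b|$ and $|\beta|$ is at most $\ve$.
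This proves \eqref{equivalence}. It also shows that $\det g=\Theta\det\wh g$, where
\begin{equation}\label{Theta}
\Theta=(1+f_1G)^{k-1}\Bigl((1+f_2G)(1+b)-f_2\,G'\,|w|^2\Bigr).
\end{equation}

\step{Step 3: Estimate the derivatives of $\Theta$ and conclude.}
We measure derivatives in the product metric $\wt g+\gamma$, in which the discs do not
shrink. For a function $f$ on $M$ let
\[
\|f\|=\sup_M\bigl(|f|+|\p f|_{\wt g+\gamma}+|\dd f|_{\wt g+\gamma}\bigr).
\]
By the product rule, this norm is submultiplicative up to a factor $c(n)$.

If $f$ is a function of $s$, then $|\p f|_{\wt g}=|sf'|$, and the eigenvalues of $\dd f$
with respect to $\wt g$ are $s^2f''$ and $f'/p$. Since $1/p\le|s|$, we get
\[
\|f\|\le c(n)\sum_{j=0}^2\sup\Bigl|\Bigl(s\frac d{ds}\Bigr)^jf\Bigr| .
\]
The operator $s\,d/ds$ is unchanged when $s$ is multiplied by a nonzero constant. The
functions $ye^{-y}$, $y^2e^{-y}$ and $1/(1+y)$ are bounded on $(0,\infty)$, and so are
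their first two derivatives with respect to $y\,d/dy$. Hence
\[
\|f_1\|+\|f_2\|\le c(n),
\]
independently of $a$.

If $f$ is a function of $v$, then $\|f\|\le c(n)\sup(|f|+|f'|+|f''|)$ by
\eqref{fibre-hessian}. Thus $\|\,|w|^2\|\le c(n)$, and \eqref{G-estimates} and
\eqref{q-estimates} give
\[
\|G\|+\|G'\|+\|b\|\le c(n)\,\ve .
\]
Now \eqref{Theta} implies $\|\Theta-1\|\le c(n)\ve$. For small $\ve$ we therefore have
$\Theta\ge1/2$ and
\[
\dd\log\Theta=\frac{\dd\Theta}{\Theta}-\frac{\p\Theta\otimes\bar\p\Theta}{\Theta^2}
\ge-c(n)\,\ve\,(\wt g+\gamma).
\]
Adding this to \eqref{model-ricci} proves \eqref{ricci-estimate}.
\end{proof}

\section{Uniform estimates of the bisectional curvature}\label{bisectional-section}

We keep the notation of \S\ref{ricci-section}. All positive bisectional curvature of $g$
comes from the base, where it can be computed.

\begin{lem}\label{base-lemma}
For $a\ge1$ we have $\BK(\wt g)\le2/a$.
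\end{lem}

We first transfer this bound to $g$.

\begin{cor}\label{bisectional-cor}
For $a\ge1$ we have $\BK(g)\le2/a$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{bisectional-cor}]
For $0<\lambda<1$ the series
\[
1-e^{-\lambda v}=1-(1-|w|^2)^\lambda
=\sum_{j\ge1}\frac{\lambda(1-\lambda)\cdots(j-1-\lambda)}{j!}\,|w|^{2j}
\]
has positive coefficients. Hence $G=\sum_{j\ge1}c_j|w|^{2j}$ with $c_j>0$. Let $G_m$ be the
$m$-th partial sum and $g^{(m)}=\wt g+\dd(hG_m)$. Since $N$ is an integer,
$hG_m=|F_m|^2$ for a holomorphic map $F_m$ from $M$ to some $\CC^l$, whose components are
monomials. Among them are positive multiples of $z_1^Nw,\dots,z_k^Nw$. So
$(z,w)\mapsto(z,F_m(z,w))$ is a holomorphic immersion into $(Y\times\CC^l,\wt g+\euc)$,
and it induces $g^{(m)}$.

By the Gauss equation, bisectional curvature does not increase on passing to a complex
submanifold. If $U_Y$ and $W_Y$ denote the projections of $U$ and $W$ to $Y$, we obtain
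\[
\Rm^{(m)}(U,\ov U,W,\ov W)\le\wt\Rm(U_Y,\ov U_Y,W_Y,\ov W_Y)
\le\frac2a\,|U|^2_{g^{(m)}}|W|^2_{g^{(m)}} .
\]
Finally, $g^{(m)}\to g$ smoothly on compact subsets of $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{base-lemma}]
Write $\wt g=\dd\,\Phi(s)$, where
\[
\Phi'=p,\qquad\Phi''=s^{-2},\qquad\Phi'''=2|s|^{-3},\qquad\Phi''''=6s^{-4}.
\]
Near $(z_1,0,\dots,0)$ use the coordinates $\zeta_1=\log z_1$ and
$\zeta'=(z_2,\dots,z_k)/z_1$. With $\sigma=\zeta_1+\ov\zeta_1$ we have
$s=\sigma+\log(1+|\zeta'|^2)$, and so
\[
\Phi(s)=\Phi(\sigma)+\Phi'(\sigma)|\zeta'|^2
+\tfrac12\bigl(\Phi''(\sigma)-\Phi'(\sigma)\bigr)|\zeta'|^4+O(|\zeta'|^6).
\]
Let the indices $i,j,l,m$ run from $2$ to $k$. At $\zeta'=0$ the metric is diagonal, with
$\wt g_{1\bar1}=s^{-2}$ and $\wt g_{i\bar j}=p\,\delta_{ij}$. Up to the K\"ahler symmetries,
the only nonzero curvature components are
\begin{align*}
\wt\Rm_{1\bar11\bar1}&=-\Phi''''+(\Phi''')^2/\Phi''=-2s^{-4},\\
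\wt\Rm_{1\bar1i\bar j}&=\bigl(-\Phi'''+(\Phi'')^2/\Phi'\bigr)\delta_{ij}=:-\mu\,\delta_{ij},\\
\wt\Rm_{i\bar jl\bar m}&=(p-s^{-2})(\delta_{ij}\delta_{lm}+\delta_{im}\delta_{lj}).
\end{align*}
Here $\mu=2|s|^{-3}-s^{-4}/p>0$, because $1/p\le|s|$. Let $U=(U_1,U')$ and $W=(W_1,W')$,
and use Euclidean norms for the components. Then
\begin{align*}
\wt\Rm(U,\ov U,W,\ov W)={}&-2s^{-4}|U_1W_1|^2-\mu\,|U_1W'+W_1U'|^2\\
&+(p-s^{-2})\bigl(|U'|^2|W'|^2+|\langle U',W'\rangle|^2\bigr)\\
\le{}&\,2p\,|U'|^2|W'|^2\le\frac2p\,|U|^2_{\wt g}\,|W|^2_{\wt g}.
\end{align*}
Since $p\ge a$, the lemma follows.
\end{proof}

\section{A priori estimates along the K\"ahler--Ricci flow}\label{flow-section}

No curvature bound is assumed in this section. The following maximum principle is due to
Chen \cite[Proposition 2.1]{Chen}; see also \cite[Proposition 2.1]{HP}. We include the
proof, which is a cutoff argument on relatively compact balls of the kind used in
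\cite[Lemma 3.1]{MV}. Write $\Box=\p_t-\Delta$.

\begin{lem}\label{max-principle}
Let $g(t)$, $t\in[0,T]$, be a smooth K\"ahler--Ricci flow of complete metrics. If a smooth
function $f$ satisfies $\Box f\le-\kappa f^2$ with $\kappa>0$, then $f\le1/(\kappa t)$
for $t>0$.
\end{lem}

The lemma is used through the following consequence.

\begin{cor}\label{flow-cor}
Let $g(t)$, $t\in[0,T]$, be a smooth K\"ahler--Ricci flow of complete metrics on a domain
contained in $\DD^n$. Then for $t>0$
\[
\scal(g(t))\ge-\frac nt,\qquad g(t)\ge\frac{2t}n\,\euc .
\]
\end{cor}

\begin{proof}[Proof of Corollary \ref{flow-cor}]
We have $\Box\scal=|\Ric|^2\ge\scal^2/n$, so the first bound is Lemma \ref{max-principle}
for $f=-\scal$. Next let $\zeta$ be one of the $n$ coordinate functions and
$f=|\p\zeta|^2_{g(t)}/(1-|\zeta|^2)^2$. This is the energy density of the holomorphic map
$\zeta$ into $(\DD,\gamma)$, which has holomorphic sectional curvature $-2$. In the
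Chern--Lu formula for $\Delta f$, the Ricci term equals $\p_tf$. Hence $\Box f\le-2f^2$,
and so $|\p\zeta|^2_{g(t)}\le1/(2t)$. Summing over the coordinates gives
$\operatorname{tr}_{g(t)}\euc\le n/(2t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{max-principle}]
Let $d$ be the $g(t)$-distance from a fixed point. By smoothness and completeness, the sets
$\{d\le R\}$ are compact in space-time. In particular the Ricci curvature is bounded on
$\{d\le1\}$. By \cite[Lemma 8.3(a)]{Per} there is then a constant $C$ such that
$\Box d\ge-C$ on $\{d\ge1\}$, in the barrier sense.

Choose a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,1/2]$, $\chi=0$ on
$[1,\infty)$, $|\chi''|\le C_0$ and $(\chi')^2\le C_0\chi$. For $R\ge2(1+CT)$ the function
$\xi=\chi((d+Ct)/R)$ satisfies
\[
\Box\xi\le C_0R^{-2},\qquad|\p\xi|^2\le C_0R^{-2}\xi .
\]
Suppose that $t\xi f$ has a positive maximum. By Calabi's trick we may treat $\xi$ as smooth
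at the maximum point. There $\xi\,\p f=-f\,\p\xi$, and therefore
\[
0\le\Box(t\xi f)\le f\,\bigl(1-\kappa\,t\xi f+3C_0TR^{-2}\bigr).
\]
Thus $\kappa\,t\xi f\le1+3C_0TR^{-2}$ everywhere. Let $R\to\infty$.
\end{proof}

\section{A priori estimates near a boundary point}\label{boundary-section}

The next lemma is a local Faber--Krahn inequality in the spirit of \cite{GPSS}. The metric
may be incomplete, and the constant depends neither on its curvature nor on the distance
from the support of $f$ to $\p\Omega$.

\begin{lem}\label{FK}
Let $g$ be a K\"ahler metric on an open set $\Omega\subset\CC^n$, and let $B\subset\CC^n$
be a ball. Let $f$ be a Lipschitz function with compact support $S\subset\Omega\cap B$, and
assume $\det g\le\Lambda$ on $S$. Then
\[
\int f^2\,dV\le c(B,\Lambda)\,\Vol(S)^{\frac1{2n}}\int|\p f|^2\,dV .
\]
\end{lem}

Its consequence is that a complete metric cannot have bounded volume form on a superlevel
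set of the following kind. Nothing is assumed about $\Omega$ or $g$ outside this set.

\begin{cor}\label{boundary-cor}
Let $g$ be a complete K\"ahler metric on a domain $\Omega\subset\CC^n$ with $0\notin\Omega$,
and let $B$ be a ball centred at $0$. Let $P$ be a nonconstant holomorphic polynomial of
degree at most two with $P(0)=0$, and put $u=\re P$. Suppose that
\begin{equation}\label{K}
K:=\{x\in\ov B\setminus\{0\}:u(x)\ge0\}\subset\Omega .
\end{equation}
Then $\det g$ is unbounded on $K$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{boundary-cor}]
Suppose that $\det g\le\Lambda$ on $K$. Constants $C$ and $C_1$ will depend only on $B$,
$\Lambda$ and $P$. Let $d$ be the $g$-distance from a fixed point of $\Omega$. The set
$K\cap\p B$ is compact, so $d<R_0$ on it for some $R_0$. For $R\ge R_0$ put
\[
E_R=K\cap\{d\ge R\},\qquad I(R)=\int_{E_R}u^2\,dV<\infty .
\]
By completeness, $\{d\le R\}$ is a compact subset of $\Omega$. It therefore misses a
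neighborhood of $0$. Since $P$ is an open map, $u$ takes positive values in this
neighborhood. Hence
\begin{equation}\label{positive}
I(R)>0\qquad\text{for all }R\ge R_0 .
\end{equation}
We contradict this by a De Giorgi iteration.

\step{Step 1: Estimate $I(R+\ell)$ by a cutoff argument.}
Let $\ell>0$ and $L>R+\ell$. Let $\chi$ be the continuous piecewise linear function that
vanishes outside $[R,L+\ell]$, equals $1$ on $[R+\ell,L]$ and satisfies $|\chi'|\le1/\ell$.
Put $\xi=\chi(d)$, and define $f=\xi u$ on $K$ and $f=0$ on $\Omega\setminus K$. By the
choice of $R_0$, the function $f$ vanishes near $\Omega\cap\p B$. So $f$ is Lipschitz, and
its support lies in the compact set $E_R\cap\{d\le L+\ell\}\subset\Omega\cap B$.

Since $u$ is pluriharmonic, $\Delta u=0$. Testing this equation with $\xi f$ gives
\[
\int|\p f|^2\,dV=\int_Ku^2|\p\xi|^2\,dV\le\ell^{-2}I(R).
\]
We apply Lemma \ref{FK}. Its constant does not depend on $L$, so we may let $L\to\infty$
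and obtain
\begin{equation}\label{iteration}
I(R+\ell)\le C\,\ell^{-2}\,\Vol(E_R)^{\frac1{2n}}\,I(R).
\end{equation}

\step{Step 2: Estimate $\Vol(E_R)$ in terms of $I(R)$.}
Choose a real direction on which the top-degree part of $u$ does not vanish. On each line in
this direction, $u$ is a polynomial of degree one or two with a fixed leading coefficient.
By Fubini's theorem, $\{|u|\le\sigma\}\cap B$ has Lebesgue measure at most $C\sigma^{1/2}$
for every $\sigma>0$. Thus
\[
\Vol(E_R)\le C\sigma^{1/2}+\sigma^{-2}I(R).
\]
The choice $\sigma=I(R)^{2/5}$ gives $\Vol(E_R)\le C\,I(R)^{1/5}$.

\step{Step 3: Iterate and conclude.}
With $\theta=1/(10n)$, inequality \eqref{iteration} becomes
\[
I(R+\ell)\le C_1\,\ell^{-2}\,I(R)^{1+\theta}.
\]
Define $\ell_j=(2C_1I(R_j)^\theta)^{1/2}$ and $R_{j+1}=R_j+\ell_j$ for $j\ge0$. Then
$I(R_j)\le2^{-j}I(R_0)$. So the $\ell_j$ are summable, and the $R_j$ increase to a finite
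limit $R_\infty$. Since $I$ is nonincreasing, $I(R_\infty)=0$. This contradicts \eqref{positive}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{FK}]
We may assume $f\not\equiv0$. Since $S$ is compact, there is a positive $H\in C^\infty(\ov B)$
with $H\ge\det g$ on $S$ and
\[
\int_BH^2\,dx\le2\int_S(\det g)^2\,dx\le2\Lambda\Vol(S).
\]
Let $\psi\le0$ be the solution given by Theorem \ref{Dirichlet}, and put $m=\sup|\psi|>0$.
Then $m\le c(B,\Lambda)\Vol(S)^{1/(2n)}$. By the inequality of arithmetic and geometric means,
\[
\Delta\psi\ge n\,(H/\det g)^{1/n}\ge n\qquad\text{on }S .
\]
The function $\varphi=m-\psi$ takes values in $[m,2m]$. Since $g$ is K\"ahler, we may
integrate by parts:
\begin{align*}
\frac n{2m}\int f^2\,dV&\le-\int\frac{f^2}\varphi\,\Delta\varphi\,dV\\
&=\int\Bigl(\frac{2f}\varphi\re\langle\p f,\p\varphi\rangle
-\frac{f^2}{\varphi^2}|\p\varphi|^2\Bigr)dV\le\int|\p f|^2\,dV .\qedhere
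\end{align*}
\end{proof}

\section{Proof of the main results}\label{main-section}

\subsection{Proof of Theorem \ref{main}}\ \medskip

\noindent Let $g_a$ be the metric \eqref{metric}, with $\ve$ as in Corollary \ref{ricci-cor}.
By Corollaries \ref{ricci-cor} and \ref{bisectional-cor}, it is complete and has the stated
curvature bounds.

For the two nonexistence statements, consider the segment
\[
\Sigma=\{(r,0,\dots,0):0<r\le1/2\}\subset M .
\]
It leaves every compact subset of $M$, so it has infinite length in every complete metric.
Since $n-1\ge2$, the discs $\{(r,\zeta,0,\dots,0):|\zeta|\le1/2\}$ lie in $Y\times\{0\}$,
and their boundary circles stay in a compact subset of $M$. By the maximum principle,
\begin{equation}\label{hartogs}
\text{every plurisubharmonic function on $M$ is bounded above on $\Sigma$.}
\end{equation}

Suppose that $g'$ is a complete K\"ahler metric on $M$ with $\Ric(g')=-\lambda g'$. By Myers'
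theorem, $\lambda\ge0$. Then $(1+\lambda t)g'$ is a K\"ahler--Ricci flow of complete metrics,
so Corollary \ref{flow-cor} gives $g'\ge c\,\euc$ for some $c>0$. Moreover $\log\det g'$ is
plurisubharmonic, so $\det g'$ is bounded on $\Sigma$ by \eqref{hartogs}. Hence
$g'\le C\euc$ along $\Sigma$, and $\Sigma$ has finite length. This is a contradiction.

Now suppose that $g(t)$, $t\in[0,T]$, is a smooth K\"ahler--Ricci flow of complete metrics
with $g(0)=g_a$ and $T>a$. With $\phi$ as in \eqref{metric}, put
\[
\phi_T=\phi+\int_0^T\log\det g(t)\,dt .
\]
Then $\dd\phi_T=g(T)>0$, so $\phi_T$ is bounded above on $\Sigma$ by \eqref{hartogs}. By
Corollary \ref{flow-cor} we have $\p_t\log\det g=-\scal\le n/t$. Hence
\[
\log\det g(t)\ge\log\det g(T)+n\log(t/T)\qquad(0<t\le T),
\]
and integration gives
\[
T\log\det g(T)\le\phi_T-\phi+nT .
\]
On $\Sigma$ we have $\phi=2a\log r-\log|2\log r|$. Therefore
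\[
\det g(T)\le C\,r^{-2a/T}\,|\log r|^{1/T}\qquad\text{on }\Sigma .
\]
Since $g(T)\ge(2T/n)\,\euc$, the largest eigenvalue of $g(T)$ obeys a bound of the same form.
So the length of $\Sigma$ with respect to $g(T)$ is at most
\[
C\int_0^{1/2}r^{-a/T}\,|\log r|^{1/(2T)}\,dr .
\]
This is finite because $a<T$, again a contradiction. \qed

\subsection{Proof of Theorem \ref{second}}\ \medskip

\noindent Let $g$ be the complete metric on $\Omega$. Suppose that $\rho|_A$ has a local
maximum at $x$. We may assume $x=0$ and $\rho(0)=0$. By Taylor's formula there is a
holomorphic polynomial $P$ of degree at most two, with $P(0)=0$, such that $\re P<\rho$ on
$\ov B\setminus\{0\}$ for a small ball $B$ centred at $0$. After shrinking $B$ we also have
$\rho\le0$ on $A\cap\ov B$. Thus $u=\re P$ satisfies \eqref{K}. If $P\equiv0$, this says that
$\ov B\setminus\{0\}\subset\Omega$, and we replace $P$ by a coordinate function. So we may
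assume that $P$ is nonconstant.

Let $x'\in B$ with $u(x')>0$. The set $Z=\{P=P(x')\}\cap\ov B$ is a compact subset of $K$, and
$Z\cap B$ is analytic of pure dimension $n-1\ge1$. Since $\Ric(g)\le0$, the function
$\log\det g$ is plurisubharmonic. The maximum principle on analytic sets gives
\[
\det g(x')\le\max_{Z\cap\p B}\det g\le\max_{K\cap\p B}\det g<\infty .
\]
Because $P$ is an open map, such points $x'$ are dense in $K\cap B$. So $\det g$ is bounded on
$K$, contradicting Corollary \ref{boundary-cor}. This proves the first assertion.

Now let $n=2$, and suppose that $\Omega$ is not pseudoconvex. Take $x$ and $Q$ from Lemma
\ref{quadric}, and put $\rho=-Q+\lambda Q^2$. At $x$ we have
\[
\dd\rho=-\dd Q+2\lambda\,\p Q\otimes\bar\p Q .
\]
The kernel of $\p Q(x)$ is a complex line, on which $-\dd Q$ is positive. So $\rho$ is strictly
plurisubharmonic near $x$ when $\lambda$ is large. Near $x$ we have $0\le Q\le1/\lambda$ on $A$,
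and hence $\rho\le0=\rho(x)$ on $A$. This contradicts the first assertion. Thus $\Omega$ is
pseudoconvex. If it is bounded, Theorem \ref{MokYau} provides the complete K\"ahler--Einstein
metric. \qed

\begin{rem}
Let $k\ge2$. The domain $(\BB^k\setminus\{0\})\times\DD^d$ carries a complete K\"ahler metric
satisfying \eqref{negative} if and only if $d\ge1$. For $d\ge1$, take the product of $g_a$ with
$d-1$ copies of $\gamma$. For $d=0$ the origin is an isolated point of the complement, which
Theorem \ref{second} forbids.
\end{rem}

\section{Open problems}

Our results leave the following questions.

\begin{enumerate}
\item Does every complete K\"ahler surface satisfying \eqref{negative} carry a complete
K\"ahler--Einstein metric? Theorem \ref{second} gives this only for bounded domains in $\CC^2$.
\item The metrics $g_a$ have infinite volume. Is there a counterexample of finite volume, or a
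quasi-projective one?
\item No complete K\"ahler--Ricci flow starts from the metric $g_0$ of Theorem \ref{main}. Does
a complete Riemannian Ricci flow start from it?
\end{enumerate}

\end{document}
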